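# The PBW theorem for generalized double affine Hecke algebras from the Wirtinger presentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof, Gan and Oblomkov proved a formal PBW theorem for generalized double affine Hecke algebras of higher rank, using the Riemann–Hilbert correspondence. We give a short elementary proof, based on the Wirtinger presentation of a link group. An additional straightening argument proves their conjecture that these algebras are free over the ring of parameters.

## 1. Introduction

Fix $n\ge2$ and integers $d_1,\dots,d_m\ge2$ with $\sum_k(1-1/d_k)\ge2$. The inequality says that the star-shaped graph whose legs have $d_1,\dots,d_m$ vertices, counting the node, is not a finite Dynkin diagram. Put
$$R_0=\mathbb C[u_{kj}^{\pm1}:1\le k\le m,\ 1\le j\le d_k],\qquad R=R_0[t^{\pm1}],$$
$$p_0(z)=(z-t)(z+t^{-1}),\qquad p_k(z)=\prod_{j=1}^{d_k}(z-u_{kj}).$$

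Let $B$ be the group with generators $T_1,\dots,T_{n-1},U_1,\dots,U_m$ and relations
$$\begin{gathered}T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad [T_i,T_j]=1\ \ (|i-j|>1),\qquad [U_k,T_i]=1\ \ (i\ge2),\\ [U_k,T_1U_kT_1]=1,\qquad [U_k,T_1^{-1}U_jT_1]=1\ \ (k<j),\end{gathered}\tag{1}$$
$$U_1\cdots U_m\;T_1\cdots T_{n-2}T_{n-1}^2T_{n-2}\cdots T_1=1.\tag{2}$$
Let $\Pi=\langle U_1,\dots,U_m\mid U_1\cdots U_m=1\rangle$. The generalized double affine Hecke algebras of ranks $n$ and $1$ are
$$H_n=R[B]\big/\big(p_0(T_i),\,p_k(U_k)\big),\qquad H_1=R_0[\Pi]\big/\big(p_k(U_k)\big).$$
We write $\mathfrak S_n$ for the symmetric group and take tensor powers over $R_0$.

**Theorem A** (formal PBW theorem, [EGO, Theorem 3.4.2]). *Let $\widehat H_n$ be the $(t-1)$-adic completion of $H_n$, and write $t=e^{-\pi\mathrm i\nu}$. Then $\widehat H_n$ is a flat deformation of $\mathfrak S_n\ltimes H_1^{\otimes n}$. That is, it is $(\mathfrak S_n\ltimes H_1^{\otimes n})[[\nu]]$ with a deformed multiplication.*

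**Theorem B** ([EGO, Conjecture 3.4.1]). *$H_n$ is a free $R$-module.*

### Previous results

There are two proofs of Theorem A in [EGO].

- The first quotes Etingof's flatness theorem for Hecke algebras of orbifolds [E]. That theorem uses sheaves of Cherednik algebras, their PBW theorem, deformations of $D$-modules and the KZ functor.
- The second uses the monodromy of a Knizhnik–Zamolodchikov connection to compare $H_n$ with a degenerate algebra. Flatness of the degenerate algebra comes from the PBW theorem of Gan and Ginzburg [GG] and a theorem of Mellit (see [EGO, §2.3]).

Both work near a single value of $u$ and finish with a further deformation argument.

Freeness was known for the graph $\widetilde D_4$, by Sahi [S]. In rank one it was proved by Etingof, Oblomkov and Rains [EOR] for affine graphs, and by Etingof and Rains [ER] in general, with a topological proof using constructible sheaves. More recently, Honda, Krutowski, Tian and Yuan constructed Morse- and Floer-theoretic models of completed Hecke algebras of surfaces and orbifolds [HKTY1, HKTY2]. I know of no earlier elementary proof of Theorem A and no earlier proof of Theorem B in general.

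### What is new

Sections 2–5 prove Theorem A without degenerate algebras, differential equations, sheaves or homological algebra. No earlier flatness theorem is used, even in rank one. The idea is that the kernel of $B\to\mathfrak S_n\ltimes G^n$, where $G$ is the polygon group, is presented by conjugation relations alone. These relations survive deformation because the group algebra is associative.

The outside inputs are classical, and none concerns Hecke algebras. They are the polygon groups, the presentation of the braid group of a punctured plane, transversality, the Wirtinger presentation, and Tits' theorem on words in Coxeter groups.

Section 6 proves Theorem B with an explicit basis. It is not needed for Theorem A.

### Sources of ideas

Lemma 1 is a form of a known fact about fundamental racks of codimension-two links [FR]. Solving a skein relation order by order, as in Proposition 2, is a method from the theory of Vassiliev invariants; compare [KL]. Lemma 3 is due to Etingof and Rains [ER], as is the plan of combining a spanning set with formal independence. Section 6 adapts the usual skein-theoretic induction on crossings (compare [P]). Geodesic generators and switching of strands also appear in [HKTY1]. All four numbered lemmas and propositions are proved below.

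## 2. The braid group

Let $Y$ be the Euclidean plane if $\sum(1-1/d_k)=2$, and the hyperbolic plane otherwise. It contains a convex $m$-gon with angles $\pi/d_k$. By Poincaré's polygon theorem [D, Chapter 6], the reflections in its sides generate a discrete Coxeter group with even subgroup
$$G=\Pi\big/\langle\!\langle U_1^{d_1},\dots,U_m^{d_m}\rangle\!\rangle,$$
and $Y/G$ is a sphere with cone points of orders $d_1,\dots,d_m$. Let $C\subset Y$ be the preimage of the cone points. Then $S=(Y\setminus C)/G$ is a sphere with $m$ punctures.

Relations (1) present the $n$-strand braid group of the plane with $m$ punctures [L, Theorem 3]. Here $T_i$ is a positive half-twist, and $U_k$ takes the first point once positively around the $k$-th puncture. Filling in the point at infinity kills the loop of one point around infinity, which by van Kampen's theorem adds exactly relation (2). So $B$ is the $n$-strand braid group of $S$. We compose paths from left to right.

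The group $W=\mathfrak S_n\ltimes G^n$ acts on $X=Y^n\cong\mathbb R^{2n}$. Call the submanifolds
$$\{z_i=c\}\quad(c\in C),\qquad\qquad \{z_i=gz_j\}\quad(i\ne j,\ g\in G)$$
*mirrors*. They form a locally finite family. Each has real codimension $2$ and a natural normal orientation. Two distinct mirrors are disjoint or meet in codimension $4$.

Let $X^\circ$ be the complement of the mirrors, and fix a base point in it. Then $W$ acts freely on $X^\circ$, and $X^\circ/W$ is the configuration space of $n$ points in $S$. This gives an exact sequence
$$1\to N\to B\to W\to1,\qquad N=\pi_1(X^\circ).$$
Write $\bar b\in W$ for the image of $b\in B$.

A *tail* is a path $\lambda$ from the base point that stays in $X^\circ$ except for its endpoint, which lies on exactly one mirror. The stabilizer of the endpoint is a cyclic group of rotations about that mirror, of order $d=2$ or $d=d_k$. Follow $\lambda$ almost to its end, turn through $2\pi/d$ about the mirror, and return along the rotated copy of $\lambda$. This path projects to a loop $\sigma(\lambda)\in B$. Its power $\sigma(\lambda)^d\in N$ is the *meridian* of $\lambda$.

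The element $\sigma(\lambda)$ is unchanged by homotopies through tails, and
$$\sigma(\eta\lambda)=\eta\,\sigma(\lambda)\,\eta^{-1}\qquad(\eta\in N).\tag{3}$$

Let $\Sigma\subset B$ be the set of all $\sigma(\lambda)$. In $X/W$ the endpoints of tails form $m+1$ connected sets: either two points of $S$ coincide, or one point sits at the $k$-th puncture. Hence $\Sigma$ is the union of the conjugacy class of the $T_i$ and the classes of $U_1,\dots,U_m$. These classes are distinct, because the fixed set of $\overline{\sigma(\lambda)}$ is the mirror on which $\lambda$ ends.

For $\sigma\in\Sigma$, let $p_\sigma$ be the corresponding polynomial among $p_0,\dots,p_m$, and put
$$\hat\sigma=\sigma^{\deg p_\sigma}\in N.$$

## 3. A presentation of $N$

**Lemma 1.** *Let $\widetilde N$ be the group with generators $[\sigma]$, $\sigma\in\Sigma$, and relations*
$$[\sigma]\,[\tau]=[\hat\sigma\tau\hat\sigma^{-1}]\,[\sigma]\qquad(\sigma,\tau\in\Sigma).$$
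*Then the homomorphism $\kappa:\widetilde N\to N$, $[\sigma]\mapsto\hat\sigma$, is an isomorphism.*

*Proof.* A loop in $X^\circ$ bounds a disc in $X$. A generic such disc meets the mirrors transversally in finitely many points, each on exactly one mirror. So the loop is a product of meridians and their inverses, and $\kappa$ is onto.

The defining relations imply
$$h[\tau]h^{-1}=[\kappa(h)\,\tau\,\kappa(h)^{-1}]\qquad(h\in\widetilde N).\tag{4}$$
Let $g=[\sigma_1]^{\epsilon_1}\cdots[\sigma_r]^{\epsilon_r}$ lie in $\ker\kappa$, where $\epsilon_j=\pm1$ and $\sigma_j=\sigma(\lambda_j)$. We show that $g=1$.

*Constructing a link.* On the sphere $\mathbb S^2$, draw $r$ disjoint small discs, and join a base point to their centres by otherwise disjoint paths $a_1,\dots,a_r$, in this order. Map $a_j$ to $\lambda_j$. Map the $j$-th disc, with orientation $\epsilon_j$, to a small disc normal to the mirror at the end of $\lambda_j$.

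The rest of $\mathbb S^2$ is a disc whose boundary is mapped to the loop $\kappa(g)=1$, so we can map it into $X^\circ$. We obtain a map $\phi:\mathbb S^2\to X$, which we may take smooth. It meets the mirrors only at the $r$ centres, and does so transversally.

Since $X$ is contractible, $\phi$ extends from the equator $\mathbb S^2$ to $\mathbb S^3$. Choose the extension generically. It then misses the codimension-four intersections of mirrors and is transverse to each mirror. So the preimage of the mirrors is a link $L\subset\mathbb S^3$ with a normal orientation.

A path $a$ from the base point that meets $L$ only at its end has a meridian $\mu(a)\in\pi_1(\mathbb S^3\setminus L)$. Put $s(a)=\sigma(\phi\circ a)\in\Sigma$, so that $\phi_*\mu(a)=\widehat{s(a)}$. By construction,
$$s(a_j)=\sigma_j,\qquad \mu(a_1)^{\epsilon_1}\cdots\mu(a_r)^{\epsilon_r}=1.\tag{5}$$

*Applying the Wirtinger presentation.* Take a diagram of $L$ viewed from the base point. For each arc $\alpha$ of the diagram, let $c_\alpha$ be the straight path to it. Wirtinger's theorem [R, §3.D] says that $\pi_1(\mathbb S^3\setminus L)$ is generated by the $\mu(c_\alpha)$, with one relation
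$$\mu(c_\gamma)=\mu(c_\alpha)\,\mu(c_\beta)\,\mu(c_\alpha)^{-1}$$
for each crossing. Here $\alpha$ is the upper arc and $\beta,\gamma$ are the two lower arcs, suitably ordered.

Sliding an endpoint under the crossing deforms $c_\gamma$ to $\mu(c_\alpha)c_\beta$. By (3), $s(c_\gamma)$ is therefore the conjugate of $s(c_\beta)$ by $\widehat{s(c_\alpha)}$. Hence $\mu(c_\alpha)\mapsto[s(c_\alpha)]$ defines a homomorphism
$$\psi:\pi_1(\mathbb S^3\setminus L)\to\widetilde N,\qquad \kappa\psi=\phi_*.$$

By sliding its endpoint along $L$, we can deform each $a_j$ to a path $\eta c_\alpha$, where $\eta$ is a loop in $\mathbb S^3\setminus L$. Then (4) and (3) give
$$\psi(\mu(a_j))=\psi(\eta)\,[s(c_\alpha)]\,\psi(\eta)^{-1}=[s(\eta c_\alpha)]=[\sigma_j].$$
Applying $\psi$ to the relation in (5) gives $g=1$. $\square$

## 4. Linear independence

Let $K$ be either $R$ or $R/(t-1)^l$ for some $l\ge1$.

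**Proposition 2.** *Elements of $B$ with distinct images in $W$ are linearly independent over $K$ in $K\otimes_RH_n$.*

*Proof.* Put $r_\sigma=p_\sigma(\sigma)\in K[B]$. Since $b\,r_\sigma=r_{b\sigma b^{-1}}\,b$, we have $K\otimes_RH_n=K[B]/J$, where $J$ is the $K$-span of the elements $r_\sigma b$ with $\sigma\in\Sigma$ and $b\in B$.

Let $I\subset K$ be the ideal generated by $t-1$ and all $u_{kj}-e^{2\pi\mathrm ij/d_k}$. Then
$$r_\sigma\equiv\hat\sigma-1\pmod I.$$
Also $\bigcap_qI^q=0$, because an element of $K$ is determined by its Taylor expansion at this point.

**Claim.** *For every $q\ge1$ there is a $K$-linear map $f:K[B]\to K[W]$ such that $f(b)\equiv\bar b\pmod I$ for all $b\in B$, and $f(J)\subset I^qK[W]$.*

For $q=1$, take $f(b)=\bar b$. Now suppose $f$ works for $q$. Put $A=I^qK[W]/I^{q+1}K[W]$. Then $f$ induces a map $J/IJ\to A$. Let $e_\sigma(b)\in A$ be the image of $r_\sigma b$.

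For $\sigma,\tau\in\Sigma$ we have
$$(\hat\sigma-1)\,r_\tau b\ \equiv\ r_\sigma r_\tau b\ \equiv\ r_\sigma(\hat\tau-1)\,b\pmod{IJ}.$$
Write $\tau'=\hat\sigma\tau\hat\sigma^{-1}$ and apply $f$. The result is
$$e_{\tau'}(\hat\sigma b)-e_\tau(b)=e_\sigma(\hat\tau b)-e_\sigma(b).$$
This says exactly that the permutations
$$[\sigma]:(b,a)\longmapsto(\hat\sigma b,\ a+e_\sigma(b))$$
of $B\times A$ satisfy $[\sigma][\tau]=[\tau'][\sigma]$. By Lemma 1, they define an action of $N$ on $B\times A$ that covers left multiplication on $B$.

Since $N$ acts freely on $B$, the projection $B\times A\to B$ has an equivariant section $b\mapsto(b,h(b))$: choose it arbitrarily on one element of each coset. Equivariance means
$$h(\hat\sigma b)-h(b)=e_\sigma(b).$$
Lift the values of $h$ to $I^qK[W]$ and extend $K$-linearly. Modulo $I^{q+1}$,
$$(f-h)(r_\sigma b)\equiv e_\sigma(b)-h\big((\hat\sigma-1)b\big)\equiv0.$$
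So $f-h$ works for $q+1$, which proves the claim.

Suppose now that $\sum c_wb_w\in J$, where $\bar b_w=w$ and the coefficients $c_w\in K$ are not all zero. Let $q\ge0$ be maximal such that all $c_w$ lie in $I^q$. The map $f$ given by the claim for $q+1$ yields
$$0\equiv f\Big(\sum c_wb_w\Big)\equiv\sum c_w\,w\pmod{I^{q+1}}.$$
This contradicts the choice of $q$. $\square$

## 5. Proof of Theorem A

**Lemma 3.** *There are lifts $a_g\in\Pi$ of the elements $g\in G$ that span $H_1$ over $R_0$.*

*Proof.* Identify $\Pi$ with the even subgroup of $\langle s_1,\dots,s_m\mid s_k^2=1\rangle$ by $U_k=s_ks_{k+1}$, with indices modulo $m$. Adding the relations $U_k^{d_k}=1$ gives the Coxeter group of the polygon.

A *braid move* interchanges the two alternating subwords $\alpha=s_{k+1}s_k\cdots$ and $U_k^{d_k}\alpha=s_ks_{k+1}\cdots$ of length $d_k$. For an even word $a\alpha b$, consider the elements
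$$aU_k^j\alpha b=(aU_ka^{-1})^j\,a\alpha b,\qquad 0\le j\le d_k.$$
Those with $0<j<d_k$ are represented by shorter words, since $U_k^j\alpha$ has length $|d_k-2j|$.

Because $s_kU_ks_k=U_k^{-1}$, the element $aU_ka^{-1}$ is conjugate in $\Pi$ to $U_k^{\pm1}$. In $H_1$ it therefore satisfies a polynomial of degree $d_k$ whose leading and constant coefficients are units. So a braid move multiplies an even word by a unit of $R_0$, modulo shorter even words.

Tits' theorem [D, Theorem 3.4.2] says that braid moves turn any non-reduced word into one with two equal adjacent letters, and connect any two reduced words for the same element. By induction on length, one reduced word for each $g\in G$ suffices to span $H_1$. $\square$

*Proof of Theorem A.* Impose $T_i^2=1$ in (1) and (2). The $T_i$ then satisfy the relations of $\mathfrak S_n$, and (2) becomes $U_1\cdots U_m=1$. The remaining relations say that each $U_k$ commutes with the stabilizer of $1$ in $\mathfrak S_n$ and with every $T_1U_jT_1$. This is the standard presentation of $\mathfrak S_n\ltimes\Pi^n$. Therefore
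$$H_n/(t-1)H_n=\mathfrak S_n\ltimes H_1^{\otimes n}.$$
By Lemma 1, $N$ is normally generated by the $T_i^2$ and the $U_k^{d_k}$. So $B\to B/N$ is the composite $B\to\mathfrak S_n\ltimes\Pi^n\to\mathfrak S_n\ltimes G^n$.

For $w=s\cdot(g_1,\dots,g_n)\in\mathfrak S_n\ltimes G^n$, choose a lift $b_w\in B$ of $s\cdot(a_{g_1},\dots,a_{g_n})$. By Lemma 3, the $b_w$ span $H_n$ modulo $t-1$. By iteration, they span it modulo $(t-1)^l$ for every $l$.

The $b_w$ lie in distinct cosets of $N$. By Proposition 2, they form a basis of $H_n/(t-1)^lH_n$ over $R/(t-1)^l=R_0[\nu]/(\nu^l)$. For $l=1$ this is an $R_0$-basis of $\mathfrak S_n\ltimes H_1^{\otimes n}$. Passing to the limit over $l$ gives an isomorphism of $R_0[[\nu]]$-modules
$$\widehat H_n\cong(\mathfrak S_n\ltimes H_1^{\otimes n})[[\nu]]$$
that is an algebra isomorphism modulo $\nu$. $\square$

## 6. Proof of Theorem B

Proposition 2 already holds over $R$ itself. It remains to find a suitable spanning set without completing.

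### Straight braids

Choose points $x_1,\dots,x_n,y_1,\dots,y_n\in Y\setminus C$ in distinct $G$-orbits. Let $P$ be the union of $C$ and these $2n$ orbits. We require:

$(*)$ *No $x_i$ lies on a geodesic line through two distinct points of $P\setminus Gx_i$.*

This excludes only a countable union of sets of measure zero. Take $(x_1,\dots,x_n)$ as the base point of $X^\circ$.

In this section a *braid* is a homotopy class of paths in $X^\circ/W$ from the image of $(x_i)$ to the image of $(y_i)$. The group $B$ acts simply transitively on braids. Let $M$ be the free $R$-module on braids, modulo the relations $p_\sigma(\sigma)\beta=0$ for all $\sigma\in\Sigma$ and all braids $\beta$. Then $M\cong H_n$ as $R$-modules.

Given $s\in\mathfrak S_n$ and $g_1,\dots,g_n\in G$, move the points one after another, in the order $1,\dots,n$, along the images of the segments $[x_i,g_iy_{s(i)}]$. By $(*)$, no point hits a puncture or another point. Call the resulting braid *straight*.

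Different data give lifts to $X^\circ$ with different endpoints. So the straight braids are linearly independent by Proposition 2. Let $M'\subset M$ be their span. We prove that $M'=M$, so that **the straight braids form an $R$-basis**.

### Pulling a path tight

**Lemma 4.** *Let $Q\subset P$, and let $\gamma$ be a polygonal path in $Y\setminus Q$ with distinct endpoints. There is a geodesic polygonal path $v_0v_1\cdots v_r$ with the same endpoints such that:*

1. *$v_1,\dots,v_{r-1}\in Q$, and consecutive vertices are distinct;*
2. *its length is at most that of $\gamma$;*
3. *$\gamma$ is homotopic in $Y\setminus Q$ to a path that follows it but bypasses each interior vertex along an arbitrarily small circle, possibly winding several times.*

*Proof.* Take constant-speed paths homotopic to $\gamma$ in $Y\setminus Q$ whose lengths tend to the infimum. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a path in $Y$ whose length is at most that infimum.

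Any subarc of the limit that lies in a disc disjoint from $Q$ is a geodesic segment. Otherwise, replacing the corresponding subarcs of the approximating paths by chords would give lengths below the infimum.

The limit has finite length and the points of $Q$ are uniformly separated. So the limit is a polygonal path whose interior vertices are its successive visits to $Q$. Any sufficiently close approximating path is homotopic to a path as in (3). $\square$

### Diagrams

A *diagram* consists of $n$ polygonal paths in $S$, called *strands*. The $i$-th strand runs from the image of $x_i$ to the image of $y_{s(i)}$, for some $s\in\mathfrak S_n$. We require general position: the only multiple points are finitely many transverse double points, called *crossings*, and none of them is a vertex or an endpoint.

Around the crossings choose disjoint small discs, each meeting the diagram in two diameters. Cut the strands into finitely many arcs, with these diameters among them. A *schedule* is an ordering of all the arcs that respects their order along each strand. Traversing the arcs one at a time in this order defines a braid. Every braid arises in this way: approximate it by a motion of one point at a time along short segments, and perturb the vertices.

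Let $\Lambda$ be the set of finite sums of distances between points of $P$. Since $P$ consists of finitely many orbits of a discrete group, $\Lambda$ has finitely many elements below any bound. The *level* of a diagram is the number of elements of $\Lambda$ that do not exceed its total length.

We show that the braid of every scheduled diagram lies in $M'$. The proof is by lexicographic induction on the pair (level, number of crossings).

### Step 1: modulo $M'$, the schedule does not matter

Any two schedules are related by swaps of consecutive arcs belonging to different strands. If the two arcs are disjoint, the swap does not change the braid.

Otherwise they are the diameters $a\to b$ and $a'\to b'$ of one disc, and no other point is in that disc. Replace them by the disjoint chords $a\to b'$ and $a'\to b$. This gives a shorter scheduled diagram with one crossing fewer. Its braid $\beta$ lies in $M'$ by induction.

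A two-point braid in a disc with given ends is determined by the total rotation of the vector joining the points. In coordinates with $(a,b,a',b')=(-1,1,-\mathrm i,\mathrm i)$, this rotation is $-\pi$ and $\pi$ for the two orders of the diameters, and $0$ for the chords. So the two schedules give $\sigma^{-1}\beta$ and $\sigma\beta$, with $\sigma$ conjugate to $T_1$. Their difference is
$$\sigma\beta-\sigma^{-1}\beta=(t-t^{-1})\beta\in M'.$$

### Step 2: straightening

By Step 1, we may traverse whole strands one after another, in any order we like. Lift the $i$-th strand to a path $\gamma_i$ starting at $x_i$, and put
$$Q_i=P\setminus(Gx_i\cup Gy_{s(i)}).$$
The path $\gamma_i$ avoids $Q_i$. While it is traversed, all the other points rest in the image of $Q_i$. So for a given order, the braid depends only on the homotopy classes of the $\gamma_i$ in $Y\setminus Q_i$.

Apply Lemma 4 to each $\gamma_i$, with $Q=Q_i$. The total length $\ell$ of the resulting polygonal paths lies in $\Lambda$ and is at most the length of the diagram. If each is a single segment, the order $1,\dots,n$ gives a straight braid, and we are done.

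Otherwise one of them begins $x_i,v,v',\dots$ with $v\in Q_i$. Let $d$ be the order of the stabilizer of $v$ in $G$. Choose the order of the strands as follows.

- If $v\in C$, take any order.
- If $v\notin C$, then $d=1$, and $v$ lies over the start or the end of another strand. Traverse that strand before the $i$-th in the first case, and after it in the second. The image of $v$ is then vacant while the $i$-th point moves.

For $j\in\mathbb Z$, let $\beta_j$ be the braid obtained by making the $i$-th strand go $j$ extra times around the image of $v$ at this bypass. Our braid is $\beta_0$.

If $v\notin C$, all the $\beta_j$ are equal. If $v\in C$, then $\beta_j=\sigma^j\beta_0$ with $\sigma$ conjugate to some $U_k$, and $p_\sigma$ has degree $d$ and unit leading and constant coefficients. In both cases, $\beta_0$ is an $R$-linear combination of any $d$ consecutive $\beta_j$.

Let $\theta$ be the signed angle swept about $v$ by the bypass in $\beta_0$, and let $\rho\in G$ be the rotation through $2\pi/d$ about $v$. The lifted $i$-th strand of $\beta_j$ arrives from $x_i$, sweeps the angle
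$$\theta_j=\theta+2\pi j/d$$
about $v$, and leaves towards $\rho^jv'$. The points $v$ and $\rho^jv'$ are distinct points of $P\setminus Gx_i$, so $(*)$ gives $\theta_j\notin\pi\mathbb Z$. Hence there are $d$ consecutive values of $j$ with $|\theta_j|<\pi$.

For each of these values, cut the corner at $v$ by a chord inside a small disc containing no other point of $P$. This preserves the homotopy class and saves a fixed positive length. Now shrink all the other bypasses, on all strands, until the total length is less than $\ell$.

A close polygonal approximation in general position represents $\beta_j$ by a diagram of length less than $\ell$, and hence of lower level. By induction, these $d$ braids lie in $M'$, and therefore so does $\beta_0$. This proves Theorem B. $\square$

## References

- [D] M. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.
- [E] P. Etingof, *Cherednik and Hecke algebras of varieties with a finite group action*, Mosc. Math. J. 17 (2017); arXiv:math/0406499.
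- [EGO] P. Etingof, W. L. Gan, A. Oblomkov, *Generalized double affine Hecke algebras of higher rank*, J. Reine Angew. Math. 600 (2006); arXiv:math/0504089.
- [EOR] P. Etingof, A. Oblomkov, E. Rains, *Generalized double affine Hecke algebras of rank 1 and quantized del Pezzo surfaces*, Adv. Math. 212 (2007), 749–796.
- [ER] P. Etingof, E. Rains, *New deformations of group algebras of Coxeter groups*, Int. Math. Res. Not. (2005); arXiv:math/0409261.
- [FR] R. Fenn, C. Rourke, *Racks and links in codimension two*, J. Knot Theory Ramifications 1 (1992), 343–406.
- [GG] W. L. Gan, V. Ginzburg, *Deformed preprojective algebras and symplectic reflection algebras for wreath products*, J. Algebra 283 (2005); arXiv:math/0401038.
- [HKTY1] K. Honda, R. Krutowski, Y. Tian, T. Yuan, *Morse theory of loop spaces and Hecke algebras*, arXiv:2503.07543.
- [HKTY2] K. Honda, R. Krutowski, Y. Tian, T. Yuan, *Obstructions to smoothing orbicurves and orbifold Hecke algebras*, arXiv:2607.11572.
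- [KL] E. Kalfagianni, X.-S. Lin, *The HOMFLY polynomial for links in rational homology 3-spheres*, Topology 38 (1999); arXiv:q-alg/9509010.
- [L] S. Lambropoulou, *Braid structures in knot complements, handlebodies and 3-manifolds*, in *Knots in Hellas '98*, World Scientific, 2000; arXiv:math/0008235.
- [P] J. Przytycki, *Skein module of links in a handlebody*, in *Topology '90*, de Gruyter, 1992.
- [R] D. Rolfsen, *Knots and Links*, Publish or Perish, 1976.
- [S] S. Sahi, *Nonsymmetric Koornwinder polynomials and duality*, Ann. of Math. 150 (1999), 267–282.
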